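\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On flows of singular integrals of vector fields\\ of bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flows of vector fields $b=Tu$ with bounded divergence, where $T$ is a singular integral. Nguyen proved well-posedness when $u$ has bounded variation, and Lahti and Nguyen asked whether the theory extends to fields $u$ of bounded deformation. We show that it does for even kernels, in every dimension, and that it does not for general kernels. The counterexample is a bounded, spatially continuous, divergence free planar field for which the continuity equation has two bounded solutions with the same initial datum. The positive result is reduced to two local inequalities, on a cube and on a space-time cylinder, which we obtain by compactness arguments.
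\end{abstract}

\section{Introduction}

The theory of flows of rough vector fields rests on one principle: particles move apart only when the bond joining them is stretched, and a finite amount of strain cannot separate particles that start together. Given a velocity $b$, the particles solve $\dot\gamma=b(t,\gamma)$ and their density solves
\begin{equation}\label{CE}
\partial_t\rho+\Div(\rho b)=0.
\end{equation}
Extending the work of DiPerna and Lions \cite{DL}, Ambrosio proved a renormalization theorem, which we record in the following form.

\begin{theorem}[\cite{A}]\label{Amb}
Let $b\in L^1((0,1);BV(\R^n,\R^n))$ and $\Div b\in L^1((0,1)\times\R^n)$. If $\rho$ is a bounded weak solution of \eqref{CE}, then so is $|\rho|$. In particular, two bounded, compactly supported solutions with the same initial datum coincide.
\end{theorem}

The hypothesis on $Db$ has been relaxed in two directions. The first starts from the identity
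\begin{equation}\label{bond}
\frac{d}{dt}|\gamma_1-\gamma_2|=\bigl(b(t,\gamma_1)-b(t,\gamma_2)\bigr)\cdot\frac{\gamma_1-\gamma_2}{|\gamma_1-\gamma_2|},
\end{equation}
whose right side depends only on the strain $Eb=\frac12(Db+Db^T)$. This leads to the space $BD$ of integrable fields whose strain is a finite measure, which is larger than $BV$ because Korn's inequality fails in $L^1$ \cite{O,CFM}. Integrable strains were treated in \cite{CP}, and strains without Cantor part in \cite{ACM}. The second direction admits a singular integral $T$ with a kernel $K$. Bouchut and Crippa \cite{BC} treated fields whose gradient is a singular integral of an $L^1$ function. Nguyen \cite{N} proved well-posedness and stability for the class $K*BV$, that is, for $b=Tu$ with $u\in L^1_tBV_x$ and $\Div b\in L^1_tL^\infty_x$. He also showed, by an unbounded example, that $Db$ cannot be allowed to be a singular integral of an arbitrary measure.

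Lahti and Nguyen \cite[Section~1]{LN} recently asked whether the two directions can be combined: does the theory extend to $K*BD$? They proved that $BV$ is not norm dense in $BD$, so the question cannot be reduced to \cite{N} by strong approximation. The purpose of this paper is to answer it. The answer is positive for even kernels (Theorem~\ref{Even}) and negative in general (Theorem~\ref{Odd}).

For the positive result we borrow the strategy by which Harutyunyan and Mikayelyan \cite{HM}, building on \cite{H}, proved nonlocal rigidity and Korn inequalities down to the endpoint $p=1$. They measure strain through bond lengths, as in \eqref{bond}, and reduce an inequality with a singular kernel to a scale invariant one on a single cube. The latter is proved by contradiction: compactness leads to the exactly rigid case, and a separate argument for small amplitudes makes the bound linear, so that it can be summed. We do the same in space-time, with Theorem~\ref{Amb} as the exact rigidity statement. We use their method rather than their inequalities.

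Several other ingredients have precedents. Measures on trajectories come from \cite{A}, and the counting of scales from \cite{CDL}. The exclusion of crossing and branching is the point of view of \cite{BB,ABRV}, and coverings by cylinders that follow a mollified flow appear in \cite{Y}. The counterexample is a cascade in the spirit of \cite{D}. It concentrates the strain in alternating directions as in \cite{CFM,LN}, inserts small scales in the Lagrangian frame of larger ones as in \cite{AV}, and uses conjugation \cite{AK} and random alternating shears \cite{P}.

Finally, the role of parity has no counterpart in $K*BV$. On a plane wave an even operator acts as a constant matrix, while an odd one acts as the Hilbert transform, which shears the fluid ahead of a moving front. In $BD$ one can nest fronts of two different directions at almost no cost, and their shears multiply.

\section{Setting and the main results}

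Let $n\ge2$ and $a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$. We write $u\in L^1((0,1);BD(\R^n))$ if $u\in L^1((0,1)\times\R^n,\R^n)$ and $\int_0^1|Eu(t)|(\R^n)\,dt<\infty$.

\medskip
\noindent\textbf{The hypotheses on the operator $T$.} We let $\widehat{Tu}=m\hat u$, where the symbol $m\colon\R^n\setminus\{0\}\to\mathbb C^{n\times n}$ satisfies:
\begin{itemize}
\item[(H1)] $m$ is positively homogeneous of degree zero and $m(-\xi)=\overline{m(\xi)}$.
\item[(H2)] For every $\phi\in C_c^\infty(\R^n\setminus\{0\})$, the product $\phi m$ is the Fourier transform of an $L^1$ function.
\end{itemize}
We call $T$ \emph{even} if $m(-\xi)=m(\xi)$. The identity and the Leray projector are examples. Smooth symbols satisfy (H2). So do the kernels $\Omega(x/|x|)|x|^{-n}$ of \cite{N}, where $\Omega\in BV(\mathbb S^{n-1})$ has mean zero. Indeed, such a kernel is the sum of a compactly supported distribution and a function whose gradient is a finite measure, while $\check\phi$ is the divergence of a Schwartz field.

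\begin{definition}
A \emph{pair flow} of a Borel field $b$ on a compact interval $I$ is a finite measure $\pi$ on $C(I,\R^n)^2$, concentrated on pairs $(\gamma_1,\gamma_2)$ of absolutely continuous solutions of $\dot\gamma=b(t,\gamma)$, such that the laws of $\gamma_1(t)$ and $\gamma_2(t)$ have densities bounded by a constant independent of $t$. This constant is called the \emph{compression}. The field \emph{branches} if some pair flow gives positive mass to pairs of distinct curves with the same initial point.
\end{definition}

\begin{lemma}\label{two}
If $b$ branches, then \eqref{CE} has two distinct, nonnegative, bounded, compactly supported solutions with the same initial datum.
\end{lemma}

\begin{proof}
For suitable balls $V,W$ and a rational time $t$, positive mass is carried by the pairs that start together, stay in $W$, and satisfy $\gamma_1(t)\in V$, $\gamma_2(t)\notin V$. Restrict $\pi$ to them. The laws of $\gamma_1(\cdot)$ and $\gamma_2(\cdot)$ are weakly continuous solutions that differ at time $t$.
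\end{proof}

The first theorem gives well-posedness for even kernels.

\begin{theorem}[Even kernels]\label{Even}
Let $T$ be even and satisfy (H1)--(H2). Let $u\in L^1((0,1);BD(\R^n))$ and $b=Tu$, and assume $\Div b\in L^1((0,1);L^\infty(\R^n))$. Then $b$ does not branch. Consequently, \eqref{CE} has exactly one nonnegative solution in $L^\infty((0,1);L^1\cap L^\infty)$ for each nonnegative datum in $L^1\cap L^\infty$, and $b$ has a unique regular Lagrangian flow.
\end{theorem}

The second shows that evenness cannot be dropped. Let $R_1,R_2$ be the Riesz transforms in the plane, acting componentwise, and set
\begin{equation}\label{T}
T=R_1+R_2+R_1^3R_2^3,\qquad m(\xi)=-i(\omega_1+\omega_2)-(\omega_1\omega_2)^3,\quad \omega=\xi/|\xi|.
\end{equation}
This symbol is smooth, has mean zero on the circle, and does not vanish. In particular, the kernel of $T$ belongs to the class of \cite{N}.

\begin{theorem}[Failure for general kernels]\label{Odd}
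Let $T$ be given by \eqref{T}. There is $u\in L^1((0,1);BD(\R^2))$ such that $b=Tu$ is divergence free, bounded, continuous in $x$, supported in $[0,1]^2$, and has the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{CE} has two distinct, nonnegative, bounded, compactly supported solutions with the same initial datum.
\item[(ii)] There are divergence free fields $b^j$, Lipschitz in $x$ and converging uniformly to $b$, whose flows $X^j$ do not converge in measure. Namely, for some $\delta_*>0$,
\[
\limsup_{j\to\infty}\bigl|\{x\in(0,1)^2:\ |X^j(1,x)-X^{j-1}(1,x)|\ge\delta_*\}\bigr|\ge\tfrac12.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{Even} will follow from two local inequalities. Fix a radial real Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_{1/2}$ and $\hat\varphi=0$ outside $B_1$. For a kernel $\psi$ write $\psi_r=r^{-n}\psi(\cdot/r)$, and for the field $b$ write $b_r=\varphi_r*b$. The first inequality replaces Korn's inequality in $L^1$. Its point is that $C_0$ does not depend on the number $L$ of dyadic scales involved.

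\begin{theorem}[Local Korn inequality on cubes]\label{Korn}
Let $T$ be even and satisfy (H1)--(H2). There is a constant $C_0$, and for each $L\in\mathbb N$ there are a constant $C_L$ and a function $0\le\psi\in L^1(\R^n)$, with the following property. Let $u\in BD(\R^n)$, $Eu=P|Eu|$ and $b=Tu$. For every cube $Q$, every symmetric matrix $P_0$ of unit norm and every $r>0$,
\begin{align}\label{locK}
\int_Q|\nabla(b_{2^{-L}r}-b_r)|\,dx\le{}&\int_Q\bigl(C_0+C_L|P-P_0|\bigr)\,d|Eu|\\
&+\int_{\R^n\setminus Q}\int_Q\psi_r(x-y)\,dx\,d|Eu|(y).\nonumber
\end{align}
Consequently,
\begin{equation}\label{globK}
\limsup_{r\to0}\|\nabla(b_{2^{-L}r}-b_r)\|_{L^1(\R^n)}\le C_0|Eu|(\R^n).
\end{equation}
\end{theorem}

The second inequality bounds the mass of the bonds that are strongly stretched in one cylinder. Let $I=[-5,5]$ and $B=B_8$. Denote by $\mathcal S(\delta,\epsilon)$ the set of pairs of curves for which there are $t'<t''$ in $I$ such that both curves stay in $\overline B_6$ on $[t',t'']$ and
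\[
|\gamma_1(t')-\gamma_2(t')|\le\delta,\qquad|\gamma_1(t'')-\gamma_2(t'')|\ge\epsilon.
\]

\begin{theorem}[Local rigidity of bonds]\label{Cell}
For all $\Lambda,\epsilon,\alpha>0$ there is $\delta\in(0,\epsilon)$ with the following property. Let $v=a+w+e$ on $I\times B$, where $\|a(t)\|_{W^{1,\infty}(B)}+\|w(t)\|_{W^{1,1}(B)}\le\Lambda$ for a.e.\ $t$. Then every pair flow $\pi$ of $v$ on $I$ with compression $1$ satisfies
\begin{equation}\label{locB}
\pi(\mathcal S(\delta,\epsilon))\le\alpha\int_I\|w(t)\|_{W^{1,1}(B)}\,dt+\frac1\delta\int_I\int_B\bigl(|e|+|\Div w|\bigr)\,dx\,dt.
\end{equation}
\end{theorem}

\section{Proof of the local inequalities}

\subsection{Proof of Theorem~\ref{Korn}}

For $\xi\ne0$ the map $a\mapsto a\odot\xi$ is injective, with $|a\odot\xi|\ge|a||\xi|/\sqrt2$. Let $\Sigma(\xi)$ be its Moore--Penrose left inverse, and let $\Pi(\xi)$ be the orthogonal projection of the symmetric matrices onto the orthogonal complement of its range. Both are smooth in $\xi$. Since $\widehat{Eu}=i\hat u\odot\xi$, we have $\hat u=-i\Sigma\widehat{Eu}$ and $\Pi\widehat{Eu}=0$. By (H2), $b_{r/2}-b_r=r\,\Xi_r*Eu$ for a fixed $\Xi\in L^1$. Summing over dyadic scales, we record for later use that
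\begin{equation}\label{tail}
\|b-b_r\|_{L^1}\le Cr|Eu|(\R^n),\qquad \|b_1\|_{W^{1,\infty}}\le C\|u\|_{L^1}.
\end{equation}
Similarly, with $\phi(\xi)=\hat\varphi(2^{-L}\xi)-\hat\varphi(\xi)$,
\begin{equation}\label{rep}
\nabla(b_{2^{-L}r}-b_r)=\Psi_r*Eu,\qquad\hat\Psi(\xi)A=\phi(\xi)\bigl(m(\xi)\Sigma(\xi)A\bigr)\otimes\xi,\qquad\Psi\in L^1.
\end{equation}

Fix a unit symmetric matrix $P_0$. We first adapt the kernel in \eqref{rep} to $P_0$. If $\Pi(\xi)P_0=0$, then $P_0=a\odot\xi$ for some $a$, so $\xi\cdot x$ divides the quadratic form $P_0x\cdot x$. Hence such $\xi$ lie on at most two lines $\R\xi_l$, where $|\xi_l|=1$, $P_0=a_l\odot\xi_l$ and $|a_l|\le\sqrt2$. Put
\[
\chi_l(\xi)=\hat\varphi\bigl(R(\xi-(\xi\cdot\xi_l)\xi_l)\bigr),\qquad\chi=\sum\nolimits_l\chi_l.
\]
For large $R$ we have $\chi=1$ near the intersection of these lines with $\operatorname{supp}\phi$. Thus
\[
\hat\Psi'(\xi)A=\hat\Psi(\xi)A-(1-\chi(\xi))\,\frac{\Pi(\xi)P_0:\Pi(\xi)A}{|\Pi(\xi)P_0|^2}\,\hat\Psi(\xi)P_0
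\]
defines a kernel $\Psi'\in L^1$. It satisfies $\Psi'_r*Eu=\Psi_r*Eu$ and $\hat\Psi'P_0=\chi\hat\Psi P_0$.

Multiplication by $\chi_l$ is convolution along $\xi_l^\perp$ with $R^{1-n}g(\cdot/R)$, where $g$ is a marginal of $\varphi$. Apply it to some $f\in L^1(\R^n)$. By continuity of translations in $L^1$, the norm of the result tends to $\|g\|_{L^1}\|\bar f\|_{L^1(\R)}$ as $R\to\infty$, where $\bar f(s)$ is the integral of $f$ over $\{x\cdot\xi_l=s\}$. For $f=\Psi P_0$, the Fourier transform of $\bar f$ is
\[
\tau\mapsto\hat\Psi(\tau\xi_l)P_0=\phi(\tau\xi_l)\,\bigl(m(\tau\xi_l)a_l\bigr)\otimes\xi_l.
\]
Since $T$ is even, $m(\tau\xi_l)$ does not depend on $\tau$. This is the only use of parity. Hence $\bar f$ is a constant matrix times a marginal of $\varphi_{2^{-L}}-\varphi$, and $\|\bar f\|_{L^1}\le2\sqrt2\|m\|_\infty\|\varphi\|_{L^1}$. For large $R$ we obtain
\[
\|\Psi'P_0\|_{L^1}<C_0:=1+6\|m\|_\infty\|\varphi\|_{L^1}^2.
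\]

For a fixed kernel this inequality is an open condition on $P_0$. By compactness of the unit sphere, finitely many kernels $\Psi'$ serve all $P_0$. Let $\psi$ be the pointwise maximum of their norms and let $C_L=\|\psi\|_{L^1}$. The kernel serving $P_0$ satisfies $\|\Psi'A\|_{L^1}\le C_0+C_L|A-P_0|$ for all $A$. Splitting $Eu$ into its parts inside and outside $Q$ gives \eqref{locK}.

Now sum \eqref{locK} over a grid of cubes whose faces are $|Eu|$-null. The sum of the last terms tends to zero with $r$, by dominated convergence. Also $\sum_Q\min_{P_0}\int_Q|P-P_0|\,d|Eu|$ tends to zero with the mesh, because $C_c$ is dense in $L^1(|Eu|)$. This proves \eqref{globK}.\qed

\subsection{Proof of Theorem~\ref{Cell}}

Suppose that \eqref{locB} fails with $\delta=1/k$ for fields $v_k=a_k+w_k+e_k$ and pair flows $\pi_k$. Write $\mathcal S_k=\mathcal S(1/k,\epsilon)$, and let $s_k$ and $d_k$ be the two integrals in \eqref{locB}, so that
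\begin{equation}\label{contr}
\pi_k(\mathcal S_k)>\alpha s_k+kd_k,\qquad s_k\le10\Lambda.
\end{equation}
The constants below do not depend on $k$.

We first exclude small amplitudes. For large $k$, Gronwall's inequality shows that almost every pair in $\mathcal S_k$ satisfies
\[
\sum_{l=1,2}\int_I\bigl(\mathbf 1_B(|w_k|+|e_k|)\bigr)(t,\gamma_l(t))\,dt\ge c>0.
\]
Let $q=n/(n-1)$. By the Minkowski and Sobolev inequalities, the contribution of $w_k$ has $L^q(\pi_k)$ norm at most $Cs_k$. That of $e_k$ has $L^1(\pi_k)$ norm at most $2d_k$. Thus $\pi_k(\mathcal S_k)\le C(s_k^q+d_k)$. Since $q>1$, comparison with \eqref{contr} gives
\[
d_k\to0,\qquad s_k\ge c,\qquad\pi_k(\mathcal S_k)\ge c.
\]

Next we extract a limit. Put $\bar v_k=a_k+w_k$. If $A$ is large, then by Chebyshev's inequality at least half of the mass of $\mathcal S_k$ is carried by pairs with
\[
\int_I(\mathbf 1_B|\bar v_k|^q)(t,\gamma_l)\,dt\le A^q,\qquad\int_I(\mathbf 1_B|e_k|)(t,\gamma_l)\,dt\le\sqrt{d_k},\qquad l=1,2.
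\]
While they stay in $B$, these curves satisfy
\begin{equation}\label{mod}
|\gamma_l(t)-\gamma_l(s)|\le A|t-s|^{1/n}+\sqrt{d_k}.
\end{equation}
Hence they stay in $\overline B_7$ on an interval that contains $[t',t'']$ and has its endpoints in a fixed finite subset of $I$. Along a subsequence, one such interval $I'=[t_0,t_1]$ serves a set of pairs whose mass is bounded below. Restrict $\pi_k$ to this set and the curves to $I'$, keeping the notation. The resulting measures have mass at most $|B_7|$ and are tight by \eqref{mod}.

Passing to a further subsequence, $\pi_k\rightharpoonup\pi\ne0$ and $\bar v_k\rightharpoonup v$ in $L^q(I'\times B)$. We have $v\in L^\infty(I';BV(B))$, and $\Div v$ is bounded because $\Div w_k\to0$ in $L^1$. The measure $\pi$ has compression $1$. It is concentrated on pairs in $\overline B_7$ that meet at some time and are at distance at least $\epsilon$ at a later time.

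We claim that $\pi$ is a pair flow of $v$. Let the superscript $\eta$ denote spatial mollification with a kernel supported in $B_\eta$, $\eta<1$. For $t\in I'$,
\[
\int\Bigl|\gamma_l(t)-\gamma_l(t_0)-\int_{t_0}^t\bar v_k^\eta(s,\gamma_l(s))\,ds\Bigr|\,d\pi_k\le C\eta+d_k.
\]
For fixed $\eta$ the inner integrals, as functions of $\gamma_l$, are uniformly bounded and equi-Lipschitz, and they converge pointwise as $k\to\infty$. So the same estimate holds for $v^\eta$ and $\pi$, with right side $C\eta$. Letting $\eta\to0$ and using the compression bound proves the claim.

Finally, let $\gamma_3$ follow $\gamma_1$ until the first meeting time and $\gamma_2$ afterwards. The law of $(\gamma_1,\gamma_3)$ is a pair flow with compression $2$, whose curves start together and are distinct. Thus $v$, multiplied by a cutoff in $C_c^\infty(B)$ equal to $1$ on $\overline B_7$, branches. By Lemma~\ref{two} this contradicts Theorem~\ref{Amb}.\qed

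\section{Proof of Theorem~\ref{Even}}

Suppose that $b$ branches. After restriction and normalization there is a pair flow $\pi\ne0$ with compression $1$, whose pairs start together, stay in a fixed ball, and reach a fixed distance $d>0$. Extend $b$ by zero and the curves by constants to all $t\in\R$.

\medskip
\noindent\emph{Step 1: Frequency blocks.} Let $L\in\mathbb N$, to be chosen later. In this section $C$ does not depend on $L$. Set
\[
r_i=2^{-iL},\qquad w_i=b_{r_{i+1}}-b_{r_i},\qquad e_i=b-b_{r_{i+1}}.
\]
By \eqref{tail}, \eqref{globK} and Fatou's lemma, for which \eqref{rep} supplies a majorant, the space-time norms satisfy
\begin{equation}\label{blocks}
\|w_i\|_{L^1}\le Cr_i,\qquad\|e_i\|_{L^1}\le C2^{-L}r_i,\qquad\limsup_{i\to\infty}\|\nabla w_i\|_{L^1}\le C.
\end{equation}
Moreover, $\Div w_i\to0$ in $L^1_{loc}$. Let $c=10^{-4}$ and $\omega(x)=(1+c|x|/(n+1))^{-n-1}$, and define
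\begin{gather*}
h_j=\omega_{r_j}*\bigl(|w_{j-1}|+|\nabla w_{j-1}|+r_j^{-1}|w_j|+|\nabla w_j|\bigr),\\
\Theta_i(t,x)=C_*\Bigl(1+\|b_1(t)\|_{W^{1,\infty}}+\sum_{j=1}^ih_j(t,x)\Bigr).
\end{gather*}
Since $w_{j-1}=\varphi_{r_j/2}*w_{j-1}$, we have $|w_{j-1}|+|\nabla w_{j-1}|\le Ch_j$. So for a suitable $C_*=C_*(n)$,
\begin{equation}\label{Theta}
|b_{r_i}|+|\nabla b_{r_i}|\le c\,\Theta_i,\qquad|\nabla\log\Theta_i|\le c/r_i,\qquad\limsup_{j\to\infty}\|h_j\|_{L^1}\le C.
\end{equation}

\medskip
\noindent\emph{Step 2: Summation over cylinders.} Fix $i$ and write $r=r_i$. For $p=(t_p,x_p)$ let $Y_p$ be the trajectory of $b_r$ through $p$, and set
\[
\theta_p(t)=\int_{t_p}^t\Theta_i(s,Y_p(s))\,ds,\qquad Z(p,R)=\{(t,x):|\theta_p(t)|\le R,\ |x-Y_p(t)|\le Rr\}.
\]
Suppose that $|Y_p-Y_{p'}|\le20r$ at some time. By \eqref{Theta} and Gronwall's inequality, as long as $\theta_p$ has changed by at most $20$, this distance changes by a factor of at most $1.1$, and $\dot\theta_p$ and $\dot\theta_{p'}$ agree up to the same factor. Therefore
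\[
Z(p,1)\cap Z(p',1)\ne\emptyset\ \Rightarrow\ p'\in Z(p,3),\qquad p'\in Z(p,8)\ \Rightarrow\ Z(p,1)\subset Z(p',10).
\]
Also $\int_{Z(p,R)}\Theta_i$ is comparable to $r^n$ for $1\le R\le10$. Choose a maximal disjoint family of cylinders $Z(p,1)$. The corresponding $Z(p,3)$ cover space-time, and by volume comparison the $Z(p,8)$ have overlap at most $C$. We keep only those $p$ for which $Z(p,8)$ meets our curves. Since $|\dot Y_p|\le c\,\dot\theta_p$, these cylinders lie over a fixed ball.

In the variables $\theta=\theta_p(t)$ and $y=(x-Y_p(t))/r$, the measure $r^{-n}\pi$ is a pair flow with compression $1$ of the field
\[
\frac{\bigl[b_r(t,Y_p+ry)-b_r(t,Y_p)\bigr]+w_i(t,Y_p+ry)+e_i(t,Y_p+ry)}{r\,\Theta_i(t,Y_p)}.
\]
By \eqref{Theta} and the definition of $h_i$, this splitting satisfies the assumption of Theorem~\ref{Cell} with $\Lambda=\Lambda(n)$. Let $\mathcal S^i(\delta,\epsilon)$ be the set of pairs that belong to $\mathcal S(\delta,\epsilon)$ in the variables of at least one chosen $p$. Given $\epsilon$ and $\alpha$, take $\delta$ from Theorem~\ref{Cell}. Scaling back, summing \eqref{locB} and using \eqref{blocks}, we obtain
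\begin{equation}\label{sum}
\limsup_{i\to\infty}\pi(\mathcal S^i(\delta,\epsilon))\le C\alpha+C\delta^{-1}2^{-L}.
\end{equation}

\medskip
\noindent\emph{Step 3: Choice of the scale.} Fix $N\in\mathbb N$ and let $\alpha=N^{-2}$ and $\epsilon_0=1$. Let $\epsilon_{l+1}$ be the number $\delta$ given by Theorem~\ref{Cell} for $\epsilon_l$ and $\alpha$. Now choose $L$ with $2^{-L}\le\alpha\epsilon_N$.

For $r_i\le d$, let $J_i$ be the interval between the first times at which $|\gamma_1-\gamma_2|$ equals $r_{i+1}$ and $r_i$, and put
\[
\ell_i=\int_{J_i}\bigl(\Theta_i+r_i^{-1}|b-b_{r_i}|\bigr)(t,\gamma_1(t))\,dt.
\]
The intervals $J_i$ do not overlap, and $\Theta_i\le\Theta_K$ for $i\le K$. Hence \eqref{tail} and \eqref{Theta} give $\sum_{i\le K}\int\ell_i\,d\pi\le CK$ for large $K$. Thus $\pi(\ell_i>N)\le C/N$ for infinitely many $i$.

If $\ell_i\le N$, divide $J_i$ into $N$ closed intervals, each contributing at most $1$ to $\ell_i$. The $N+1$ first times at which $|\gamma_1-\gamma_2|=\epsilon_lr_i$ lie in $J_i$. So two consecutive ones, $t'<t''$, lie in the same interval. Choose $p$ with $(t',\gamma_1(t'))\in Z(p,3)$. By \eqref{Theta}, the graph of $\gamma_1$ stays in $Z(p,5)$ on $[t',t'']$, and $|\gamma_1-\gamma_2|\le r_i$ there. The pair therefore belongs to $\mathcal S^i(\epsilon_{l+1},\epsilon_l)$ for some $l<N$.

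By \eqref{sum}, the mass of $\pi$ is at most $C/N+CN\alpha\le C/N$. Since $N$ is arbitrary, $\pi=0$, a contradiction. Hence $b$ does not branch.

\medskip
The remaining assertions follow from the general theory in \cite{A,AC}, which applies because $b\in L^1_t(L^1+L^\infty)$ by \eqref{tail}. Nonnegative solutions in $L^\infty_t(L^1\cap L^\infty)$ exist by mollification and the bound on $\Div b$. By the superposition principle, each is the family of time marginals of a measure on integral curves. Gluing two such measures along their common initial marginal gives a pair flow, so the two solutions coincide. Existence and uniqueness in this class imply existence and uniqueness of the regular Lagrangian flow.\qed

\section{Proof of Theorem~\ref{Odd}}

We build $b$ from nested plane waves and set $u=Sb$, where $S=T^{-1}$ has the smooth symbol $1/m$. Up to summable errors and a fixed term, $Eu$ will be $e_1\odot e_2$ times a nonnegative density. The main waves only concentrate this density, which costs no total variation. When a thin strip carrying the density is swept across a square, the fluid is sheared ahead of the strip and restored behind it. Nested sweeps create a large temporary distortion. A weak shear applied at that moment becomes a strong one when the distortion is undone.

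In this section $x^\perp=(-x_2,x_1)$, and $C$ denotes absolute constants. The number $\Gamma\ge1$ will be fixed at the end, and the integer $M$ is large depending on $\Gamma$. Put
\[
\sigma=M^{-1/2},\qquad N=\lceil e^{20M/\Gamma}\rceil.
\]
Thus $N$ exceeds every fixed power of $M$.

\subsection{Cells and waves}

Consider a divergence free field that is Lipschitz in $x$. A \emph{cell} $\CC$ consists of an interval $I=[t_0,t_1]$, an open square $U$ of side $r$ parallel to the axes, and a number $D>0$. We require that the flow $\Phi_t$ issued from time $t_0$ be affine on $U$ for $t\in I$, with linear part $A(t)$, and that
\begin{equation}\label{cell}
|A|\le M,\qquad|\dot AA^{-1}|\le C_1D\log M,\qquad s:=D|I|\le2\Gamma.
\end{equation}
The absolute constant $C_1$ is fixed in Lemma~\ref{split}. The \emph{tube} of $\CC$ is $\{(t,\Phi_ty):t\in I,\ y\in U\}$. Let $\mu_\CC$ be $D$ times its indicator function, so that $\|\mu_\CC\|_{L^1}=s|U|$.

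We call $s$ the \emph{strength}. A cell is \emph{long} if $s\ge\Gamma$, and \emph{short} if $\Gamma/(2M)\le s\le2\Gamma/M$. In a short cell, $|A-\mathrm{Id}|\le\sigma$. A particle at $\Phi_ty$ is said to have \emph{coordinate} $y$ in $\CC$. We keep $\Phi$ fixed when the field is later modified inside the tube.

Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ at distance at least $M^{-3}r$ from $\partial U$, with $|\nabla^l\chi|\le C(M^3/r)^l$ for $l\le2$. Let $U'=\{y\in U:\dist(y,\partial U)>2M^{-3}r\}$ be the \emph{inner square}. Let $\zeta(y)=k\cdot y+c$. Let $f(t,\zeta)$ be $1$-periodic with mean zero in $\zeta$, with $f''=\partial_\zeta^2f$ bounded. Assume
\[
r|k|\ge N^2,\qquad F(t):=\|f''(t,\cdot)\|_{L^2(0,1)}\le N^{1/2}D.
\]
The associated \emph{wave} is the field
\[
\beta=\nabla^\perp\psi,\qquad\psi(t,\Phi_ty)=\chi(y)|k|^{-2}f(t,\zeta(y)),
\]
extended by zero outside the tube. Adding $\beta$ to the field leaves the tube invariant. Since $\det A=1$, on $\{\chi=1\}$ the coordinate of a particle now obeys
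\begin{equation}\label{motion}
\dot y=|k|^{-2}f'(t,\zeta(y))\,k^\perp,
\end{equation}
and $\zeta$ is conserved. As $|f|,|f'|\le F$, a wave moves $y$ by less than $r/N$. So \eqref{motion} governs every particle that starts within $rN^{-1/2}$ of $U'$.

\begin{lemma}\label{wave}
Let $k_t=A(t)^{-T}k$ and $\omega=k_t/|k_t|$. Let $S_\omega$ multiply the $l$-th Fourier coefficient of a periodic function by $1/m(l\omega)$, $l\ne0$. At each time, $|\beta|\le rD$, $\|S\beta\|_{L^1(\R^2)}\le rD|U|$, and
\begin{equation}\label{loc}
\Bigl\|ES\beta-\frac{|k_t|^2}{|k|^2}\,\bigl[\chi\,(S_\omega f'')(\zeta)\bigr]\circ\Phi_t^{-1}\ \omega^\perp\odot\omega\Bigr\|_{L^1(\R^2)}\le N^{-1}D|U|.
\end{equation}
\end{lemma}

\begin{proof}
By scaling and translation, assume that $r=1$ and that $\tilde\chi=\chi\circ\Phi_t^{-1}$ is supported in $B_M$. We have $|\beta|\le M^CN^{-2}F$. Since $\beta$ has mean zero, the standard estimate for singular integrals of atoms gives $\|S\beta\|_{L^1}\le CM^2\|\beta\|_\infty$. This proves the first two bounds.

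The operator $ES\nabla^\perp$ has the symbol $a(\xi)=-m(\xi)^{-1}\xi^\perp\odot\xi$. It is homogeneous of degree two, so its gradient is Lipschitz. Using $\|g\|_{L^1}\le C\|\hat g\|_{H^2}$ we get
\[
\|(a(-i\nabla)-a(\xi))(\tilde\chi e^{i\xi\cdot x})\|_{L^1}\le C\bigl\|(a(\xi+\cdot)-a(\xi))\widehat{\tilde\chi}\bigr\|_{H^2}\le M^C(1+|\xi|).
\]
Expand $f=\sum_{l\ne0}f_le^{2\pi il\zeta}$ and take $\xi=2\pi lk_t$. The main terms add up to the expression in \eqref{loc}. The errors add up to at most $M^C|k|^{-1}\sum|lf_l|\le M^CN^{-2}F$.
\end{proof}

\subsection{Splitting a short cell}

Let $\CC$ be short and let $2\le q\le N$ be an integer. Assume that $N^2\le r|k|\le N^3$ and that $k/|k|$ is within $C\sigma$ of some $e\in\{\pm e_1,\pm e_2\}$. Put $\varepsilon=1$ if $e\in\{e_1,-e_2\}$ and $\varepsilon=-1$ otherwise, so that
\begin{equation}\label{sign}
\frac{\varepsilon}{e\cdot(e_1+e_2)}\,e^\perp\odot e=e_1\odot e_2.
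\end{equation}
For $0\le i<q$, let $\theta_i$ be $q$ times the indicator function of $[i/q,(i+1)/q)+\Z$, and let $U_i=\{y\in U:\theta_i(\zeta(y))\ne0\}$. The periodic Hilbert transform $H$, which has the multiplier $-\sqrt{-1}\operatorname{sign}l$, gives
\begin{equation}\label{Hil}
H\theta_i(\zeta)=\frac q\pi\log\left|\frac{\sin\pi(\zeta-i/q)}{\sin\pi(\zeta-(i+1)/q)}\right|.
\end{equation}
Let $g_i$ be the step function obtained by averaging $H\theta_i$ between consecutive points of the mesh $(qN^2)^{-1}\Z$. The $L^2$ modulus of continuity of $\log|\sin\pi\zeta|$ at step $h$ is $O(\sqrt h)$. Therefore
\begin{equation}\label{gi}
\|g_i\|_{L^2}\le\sqrt q,\qquad\|g_i-H\theta_i\|_{L^2}\le CN^{-1/2},\qquad\|H\theta_i\|_{L^1}\le C\log q\le CM.
\end{equation}
We use two kinds of waves.
\begin{itemize}
\item A \emph{sweep}: $I$ is divided into $q$ equal consecutive intervals $I_i$, and $f''=\varepsilon Dg_i$ on $I_i$. All indices are called active.
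\item A \emph{selection}: $q=M$, only one index $i$ is active, $I_i=I$, and $f''=\varepsilon Dg_i$.
\end{itemize}
For each active $i$, take the set of $y\in U'\cap U_i$ with
\begin{equation}\label{away}
\dist(\zeta(y),\Z)>M^{-3},\qquad\dist(q\zeta(y),\Z)>M^{-3},
\end{equation}
and cut it along the lines $\zeta\in(qN^2)^{-1}\Z$. By \eqref{motion}, the new flow is affine on each piece. Transport each piece to the initial time of $I_i$, and take all open squares of the grid $N^{-7}r\Z^2$ contained in its image. Each such square, with the interval $I_i$ and the number $qD$, is a \emph{child} of $\CC$. Its preimage in $U$ is its \emph{base}.

\begin{lemma}\label{split}
\begin{itemize}
\item[(i)] The children are cells, of strength $s$ for a sweep and $Ms$ for a selection. Their bases are disjoint and cover the union of the active $U_i$ up to area $CM^{-3}|U|$.
\item[(ii)] In the $L^1$ norm of space-time, with the sum running over the children,
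\[
\Bigl\|ES\beta-\Bigl(\sum\nolimits_{\CC'}\mu_{\CC'}-\mu_\CC\Bigr)e_1\odot e_2\Bigr\|_{L^1}\le C\sigma\|\mu_\CC\|_{L^1}.
\]
\item[(iii)] At the end of a sweep, every particle of $U'$ has its initial coordinate. Given a horizontal or vertical shear matrix with slope in $[-3,3]$, there is a sweep for which the affine map from each base onto its square has linear part within $C\sigma$ of this matrix.
\end{itemize}
\end{lemma}

\begin{proof}
We start with (iii). Since $\sum_i\theta_i$ is constant, $\sum_ig_i=0$. Hence $\int_If'\,dt=0$, and the first assertion follows from \eqref{motion}. At the initial time $t$ of $I_i$, the flow on a piece in $U_i$ has linear part
\[
A(t)\bigl(\mathrm{Id}+\tau|k|^{-2}k^\perp\otimes k\bigr),\qquad\tau=\frac{\varepsilon s}q\sum_{i'<i}g_{i'}.
\]
By \eqref{Hil} the sum telescopes: $\tau$ is the average of $\frac{\varepsilon s}\pi\log|\sin\pi\zeta/\sin\pi(\zeta-i/q)|$ over a mesh interval. By \eqref{away},
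\[
\tau=\frac{\varepsilon s}{\pi}\log q+O(s\log M).
\]
In particular, $|\tau|\le C$. To obtain a slope of size $\tau_0\le3$, take $k=N^2e/r$ and $q=\lceil e^{\pi\tau_0/s}\rceil+1\le N$. Replacing $e$ by $-e$ reverses its sign.

For (i), \eqref{Hil} and \eqref{away} give $|g_i|\le Cq\log M$ on the pieces in $U_i$. The velocity gradient in a child is thus at most $(C_1/2+C)\,qD\log M$, which is the second bound in \eqref{cell} if $C_1$ is large. The linear part of the flow in a child is bounded by $2$ for a sweep, and by $C\Gamma\log M\le M$ for a selection, by \eqref{motion}. The restriction to $U'$ and \eqref{away} discard area $CM^{-3}|U|$. The mesh lines are at least $N^{-6}r$ apart and the transport has bounded distortion, so the tiling discards at most $CN^{-1}|U|$ more.

For (ii), note that $|\omega-e|\le C\sigma$. The real part of $m(\omega)$ is then $O(\sigma^3)$, and since $H^2\theta_i=1-\theta_i$,
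\[
S_\omega H\theta_i=\frac{\theta_i-1}{\omega_1+\omega_2}+O(\sigma^3)\bigl(|\theta_i-1|+|H\theta_i|\bigr).
\]
Combine this with \eqref{loc}, \eqref{sign}, \eqref{gi} and $\sigma^3M=\sigma$. Up to an error $C\sigma\|\mu_\CC\|_{L^1}$, the strain $ES\beta$ equals $D\chi\,(\theta_i(\zeta)-1)\,e_1\odot e_2$ on each $I_i$, in the coordinate $y$. On the tubes of the children, $\chi=1$ and $D\theta_i(\zeta)=\mu_{\CC'}$. By (i) and $q|I_i|\le M|I|$, the integral of $D\theta_i(\zeta)$ over the rest of the tube is at most $CM^{-2}\|\mu_\CC\|_{L^1}$. The same bound holds for the integral of $D(1-\chi)$, and (ii) follows.
\end{proof}

\subsection{Refining a long cell}

Let $\CC$ be long, with coordinate $y\in U$. Set
\[
\nu=\lceil7\log_2M\rceil,\qquad\ell=N^{-7(3\nu+1)}r,\qquad\lambda=N^{-4}\ell,\qquad z_1=\frac{y_1}\lambda,\qquad z_2=\frac{y_2}{M^7\lambda}.
\]
The \emph{label} of $y$ is the index $i\in\{0,\dots,M-1\}$ with $z_1/N\in[i/M,(i+1)/M)+\Z$. Each label occupies area $|U|/M$. Divide $I$ into $M$ equal \emph{rounds}, numbered $0,\dots,M-1$. To each round attach two random functions $p,\tilde p$ of the form $\alpha\cos2\pi z+\alpha'\sin2\pi z$. All coefficients, for all rounds and all cells, are independent and uniform in $[-1,1]$. In round $i$ we do the following.

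\medskip
\noindent\emph{(a) Sweeps.} At the initial time $t$ of the round, take the squares of the grid $N^{-7}r\Z^2$ contained in $\Phi_t(U)$. With the number $D$ and the first fraction $1-1/M$ of the round, they are short cells. We sweep them, then their children, and so on for $3\nu$ generations. The cells of the last generation are called \emph{leaves}, and they have side $\ell$.

For each of these cells, let $G$ be the linear part of the affine map that sends the coordinate $y$ at the start of the round to the position in the square of that cell. The sweeps are chosen three generations at a time, according to the vector $Ge_2$.

Any unit vector can be mapped to $e_2/3$ by three shears with slopes in $[-3,3]$. If its first component has modulus less than $1/\sqrt2$, a horizontal shear makes this component $1$; otherwise we use slope zero. A vertical shear then makes the second component $1/3$, and a horizontal one makes the first component zero. By Lemma~\ref{split}(iii), three generations can therefore at least halve $|Ge_2|$ and bring its direction within $C\sigma$ of $e_2$. On every leaf we obtain
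\begin{equation}\label{G}
|G|+|G^{-1}|\le M^C,\qquad|Ge_2|\le M^{-6},\qquad\Bigl|\frac{Ge_2}{|Ge_2|}-e_2\Bigr|\le C\sigma.
\end{equation}
We regard $z_1$ as an affine function on the square of a leaf. Since $\det G=1$, its gradient satisfies $(\nabla z_1)^\perp=Ge_2/\lambda$.

\medskip
\noindent\emph{(b) Selections.} During the first fraction $1-1/M$ of the interval of each leaf, apply the selection with $\zeta=z_1/N$ and active index $i$. It is admissible by \eqref{G}, because $\ell|k|=N^3|Ge_2|$. Its children are the \emph{successors} of $\CC$. They have side $N^{-3}\lambda$, and their strength is $(1-1/M)^2$ times that of $\CC$. The preimages in $U$ of the successors from round $i$ are disjoint and have label $i$, so their total area is at most $|U|/M$.

\medskip
\noindent\emph{(c) Vertical kick.} During the remaining time of each leaf, apply the time independent wave with $\zeta=z_1$ and $\int f'\,dt=M^{10}|Ge_2|^2p$. By \eqref{G}, $\int F\,dt\le CM^{-2}$. By \eqref{motion}, its effect, pulled back by $G$, is $z_2\mapsto z_2+M^3p(z_1)$.

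\medskip
\noindent\emph{(d) Horizontal kick.} During the last fraction $1/M$ of the round, apply in $\CC$ itself the time independent wave with $\zeta=z_2$ and $\int f'\,dt=-M^{-4}\tilde p$. Its effect is $z_1\mapsto z_1+M^3\tilde p(z_2)$.

\medskip
Both kicks satisfy $F\le CD$, with the number $D$ of their own cells. No kick acts in the tube of a successor, and none of the cells depends on the random coefficients.

We now add up the strains. By \eqref{loc} and $|A|\le M$, the kicks of one round contribute at most $CM^{-2}|U|$ to the $L^1$ norm of the strain. The tiling in (a) and the times reserved for kicks discard a fraction at most $C/M$ of $\|\mu_\CC\|_{L^1}$. In each generation of short cells, the functions $\mu$ have total mass at most $\|\mu_\CC\|_{L^1}$. Let $\beta_\CC$ be the sum of all the waves just added. Telescoping Lemma~\ref{split}(ii) gives
\begin{equation}\label{balance}
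\Bigl\|ES\beta_\CC-\Bigl(\sum_{\text{successors }\CC'}\mu_{\CC'}-\mu_\CC\Bigr)e_1\odot e_2\Bigr\|_{L^1}\le C\sigma\log M\,\|\mu_\CC\|_{L^1}.
\end{equation}

Next we describe the motion. Call $y\in U'$ \emph{good} for round $i$ if the following hold: the sweeps carry it to the inner square of a leaf; changing $z_1$ by at most $3M^3$ does not change its label; and, if its label is $i$, it is carried to a successor. By Lemma~\ref{split}(i),
\begin{equation}\label{bad}
|\{y\in U:\ y\text{ is not good for round }i\}|\le CM^{-3}\log M\,|U|.
\end{equation}
Waves inside the tube of a child only rearrange the particles of that child. By Lemma~\ref{split}(iii) and induction on the generations, the net effect of (a)--(c) on a good $y$ is therefore the motion in the coordinate of its leaf, pulled back by the affine map with linear part $G$. If the label is not $i$, the round thus acts by
\begin{equation}\label{round}
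z_2\mapsto z_2+c(y)+M^3p(z_1),\qquad\text{followed by}\qquad z_1\mapsto z_1+M^3\tilde p(z_2),
\end{equation}
where $c(y)$ comes from the selection and is not random. If the label is $i$, the particle is first rearranged within its successor by any waves later placed there, and then \eqref{round} applies. On the preimage of one successor, $c$ is affine with slope at most $M^C$ in the variables $z$. In both cases the label is preserved.

\subsection{The field and its strain}

Let $M_j=(j+j_0)^4$, with $j_0$ large depending on $\Gamma$. Start with the zero field and the cell $I=[0,1]$, $U=(0,1)^2$, $D=2\Gamma$, which we say has \emph{order} $1$. Refine all cells of order $j$ with $M=M_j$. Call the resulting field $b^j$, and let the successors have order $j+1$. They satisfy \eqref{cell} with $M_{j+1}$, and they are long because $\prod_j(1-1/M_j)^2\ge1/2$. We write $N_j$ and $\lambda_j$ for the parameters at order $j$.

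A cell of order $j+1$ has a \emph{history} $(i_1,\dots,i_j)$, the list of rounds in which its ancestors and the cell itself were created. By (b),
\begin{equation}\label{area}
\text{the squares with a given history have total area at most }(M_1\cdots M_j)^{-1}.
\end{equation}
In particular, the functions $\mu_\CC$ of each order have total mass at most $2\Gamma$. Summing \eqref{balance} gives
\[
\|ESb^j\|_{L^1((0,1)\times\R^2)}\le C\Gamma\Bigl(1+\sum_lM_l^{-1/2}\log M_l\Bigr)\le C\Gamma.
\]
The tubes of one generation do not overlap, and both $r$ and $rD$ drop by a factor of at least two from each generation to the next. By Lemma~\ref{wave}, $b^j$ converges uniformly to a field $b$, and $Sb^j$ converges in $L^1((0,1)\times\R^2)$ to a field $u$. Lower semicontinuity and Fatou's lemma give $u\in L^1((0,1);BD(\R^2))$. Taking Fourier transforms in $x$ gives $b=Tu$.

Each $b^j$ is a finite sum of waves, so it is divergence free, Lipschitz in $x$ and supported in the unit square. Thus $b$ has the stated regularity, for every value of the random coefficients.

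\subsection{Separation of trajectories}

Write $\|z\|=\dist(z,\Z)$. For fixed real numbers $z,\tilde z,c$ we have
\begin{equation}\label{anti}
\mathbb P\Bigl(\|c+M^3(p(z)-p(\tilde z))\|<\min\{M^{-2},M\|z-\tilde z\|\}\Bigr)\le CM^{-2}.
\end{equation}
Indeed, one of the two random coefficients enters with a factor of modulus $a\ge M^3\|z-\tilde z\|$. A uniform variable on an interval of length $2a$ falls within $\eta$ of $\Z$ with probability at most $C\eta/\min\{a,1\}$. In the same way,
\begin{equation}\label{anti2}
\mathbb P\bigl(\|c+M^3p(z)\|<M^{-2}\bigr)\le CM^{-2}.
\end{equation}

Fix $J\ge2$ and choose $x$ uniformly in $(0,1)^2$, independently of the coefficients. We compare the particles $X^J(\cdot,x)$ and $X^{J-1}(\cdot,x)$. The flows preserve area, so \eqref{bad} and \eqref{area} apply at every time. Outside an event of probability $C\sum_jM_j^{-1}$, each particle is therefore good at the start of every round of every cell that it visits and that is refined in its field.

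In that case each particle visits exactly one cell of each order $j\le J$. The particles coincide until they enter a cell of order $J$. So they visit the same cells $\CC_1,\dots,\CC_J$, with a common history $(i_1,\dots,i_{J-1})$. Let $\Delta z$ be the difference of their $z$-coordinates in $\CC_j$, and let $d_j$ be the value of $\|\Delta z_1\|$ at the final time of $\CC_j$.

We apply \eqref{anti2} to the last horizontal kick in $\CC_J$, which acts only on the first particle. In $\CC_j$ with $j<J$, we apply \eqref{anti} to the horizontal kick of round $i_j$ and to both kicks of all later rounds. Each time we condition on the cell visited and on the positions at the start of the round (for a vertical kick) or just before the kick (for a horizontal one). These do not depend on the coefficients of that kick. The exceptional events have total probability at most $C\sum_jM_j^{-1}$, and we discard them as well. In particular, $d_J\ge M_J^{-2}$.

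Let $j<J$ and write $M=M_j$. At the final time of $\CC_{j+1}$, the distance between the two coordinates in that cell lies between $\lambda_{j+1}d_{j+1}$ and $2N_j^{-3}\lambda_j$. By \eqref{G} and \eqref{round}, just before the horizontal kick of round $i_j$ in $\CC_j$ we have
\[
M^{-C}d_{j+1}\lambda_{j+1}/\lambda_j\le|\Delta z|\le1/4.
\]
If $|\Delta z_2|\le M^{-4}|\Delta z_1|$, this kick changes $\Delta z_1$ by at most half of its size. Otherwise we use \eqref{anti}. In either case the round ends with $\|\Delta z_1\|\ge M^{-C}d_{j+1}\lambda_{j+1}/\lambda_j$.

By \eqref{round} and \eqref{anti}, each later round turns a value $d$ of $\|\Delta z_1\|$ into at least $\min\{M^{-2},M^2d\}$. Hence
\begin{equation}\label{rec}
d_j\ge\min\Bigl\{M_j^{-2},\ M_j^{2(M_j-i_j)-C}\,\frac{\lambda_{j+1}}{\lambda_j}\,d_{j+1}\Bigr\}.
\end{equation}
Put $W_j=M_j\log M_j$ and $V_j=1-i_j/M_j$. The gain in \eqref{rec} has logarithm about $2V_jW_j$. Since $M_{j+1}\le2M_j$, the loss satisfies
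\[
\log\frac{\lambda_j}{\lambda_{j+1}}\le C\log M_{j+1}\,\log N_{j+1}\le\frac C\Gamma W_j.
\]
So the numbers $\delta_j=\log^+(M_j^{-2}/d_j)$ obey, with an absolute constant $C_2$,
\[
\delta_J=0,\qquad\delta_j\le\max\bigl\{0,\ \delta_{j+1}+(C_2/\Gamma-V_j)W_j\bigr\}.
\]
It follows that $\delta_1=0$, unless for some $j<J$
\begin{equation}\label{late}
\sum_{l\le j}V_lW_l<\frac{C_2}\Gamma\sum_{l\le j}W_l.
\end{equation}

The sequence $W_l$ increases, and $W_l\ge W_j/C$ for $l>j/2$. So \eqref{late} forces the $h=\lceil j/2\rceil$ numbers $V_l$ with $j/2<l\le j$ to have sum less than $Ch/\Gamma$. By \eqref{area}, the probability of a set of histories is at most its probability for independent uniform indices. For a uniform index, $V_l$ stochastically dominates a uniform variable on $[0,1]$. Thus \eqref{late} has probability at most
\[
\frac{(Ch/\Gamma)^h}{h!}\le\Bigl(\frac{3C}{\Gamma}\Bigr)^{h}.
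\]
Fix $\Gamma$ so that the sum of these bounds over $j\ge1$ is at most $1/4$. Then fix $j_0$ so large that all the earlier requirements hold and the discarded events have probability at most $1/4$.

With $\delta_*=\lambda_1M_1^{-2}$, we have shown that for every $J\ge2$
\[
\mathbb E\,\bigl|\{x\in(0,1)^2:\ |X^J(1,x)-X^{J-1}(1,x)|\ge\delta_*\}\bigr|\ge\tfrac12.
\]
By Fatou's lemma, (ii) holds for some value of the coefficients, which we now fix.

The laws of the pairs $(X^J(\cdot,x),X^{J-1}(\cdot,x))$ have compression $1$ and are concentrated on equi-Lipschitz curves in the closed unit square. Take a weak limit $\pi$ along a subsequence realizing the upper limit in (ii). Since $b^J\to b$ uniformly and $b$ is continuous in $x$, the measure $\pi$ is a pair flow of $b$. Its pairs start together, and the closed set $\{|\gamma_1(1)-\gamma_2(1)|\ge\delta_*\}$ has mass at least $1/2$. Thus $b$ branches, and Lemma~\ref{two} gives (i).\qed

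\begin{remark}
Theorem~\ref{Odd} shows that both the uniqueness for \eqref{CE} and the stability estimate of \cite{N} fail in $K*BD$. We have not decided whether the field constructed here has several deterministic regular Lagrangian flows, or any at all. Nor do we claim that every operator which is not even admits such an example. The construction uses that the symbol is invertible and almost purely imaginary near two orthogonal directions.
\end{remark}

\end{document}
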